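\documentclass[12pt]{article}

\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\sph}{\mathrm{sph}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\wto}{\stackrel{w}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\title{The Phase Transition in Online PCA Follows from Linearity and Time Reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Oja's algorithm estimates the leading eigenvector $v_0$ of a covariance matrix in one pass over the data. For Gaussian samples with covariance $\theta^2v_0v_0^\top+I\in\R^{d\times d}$, step size $\delta/d$ and a random start, Dey recently proved that its overlap with $v_0$ passes from $0$ to an explicit value $\rho_*$ at $n=\gamma_*d\log d$ samples, and found the limit law in the critical window. We give a short proof of this theorem. Before normalization the algorithm is linear, and a one-step second moment estimate expresses the norm of the iterate through its component along $v_0$. Given the data, that component is exactly Gaussian, and the same estimate applied to the reversed data stream gives its variance. The outcome is one formula for the overlap, valid whenever $n=o(d^2)$, which contains the subcritical, critical and supercritical phases. No central limit theorem, differential equation or division of the trajectory into stages is needed.
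\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,X_2,\dots$ be iid $\N(0,\Sigma)$ vectors in $\R^d$, where $\Sigma=\theta^2v_0v_0^\top+I$, $\theta>0$, and $v_0$ is an unknown unit vector. The algorithm of \citet{oja1982} estimates $v_0$ while storing a single vector. Given $\delta>0$, it draws $\hat v_0$ uniformly from the unit sphere, independently of the data, and computes
\begin{align}\label{eq:oja}
\tilde v_k=\hat v_{k-1}+(\delta/d)\langle X_k,\hat v_{k-1}\rangle X_k,\qquad \hat v_k=\tilde v_k/\|\tilde v_k\|.
\end{align}
Its accuracy is measured by the overlap $\rho_n=\langle\hat v_n,v_0\rangle$.

\medskip

How many samples are needed before the overlap leaves zero? \citet{dey2026} gave the exact answer. For $\delta<2\theta^2$, put
\begin{align}\label{eq:constants}
\gamma_*=\frac{1}{\delta(2\theta^2-\delta)},\qquad \rho_*=\sqrt{\frac{\theta^2-\delta/2}{\theta^2(1+\delta/2)}}.
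\end{align}
If $n/(d\log d)\to\gamma$, then $|\rho_n|$ tends to $0$ for $\gamma<\gamma_*$ and to $\rho_*$ for $\gamma>\gamma_*$. Within $O(d)$ steps of $\gamma_*d\log d$, its limit is an explicit function of a Gaussian variable. The full statement is Theorem \ref{thm:phases} below.

\medskip

Dey's proof, the only earlier one we know, follows the nonlinear recursion for $\rho_k$ through three stages. While the overlap is small, moment bounds remove the cubic term, the martingale noise is replaced by an independent sum, and Lyapunov's central limit theorem is applied. Next, Gronwall's lemma compares the overlap with the solution of an ODE over a slowly growing time window. Last, a stability estimate keeps the overlap near $\pm\rho_*$.

\medskip

This paper replaces the three stages by one estimate, used twice. Write $\hat v_0=g/\|g\|$ with $g\sim\N(0,I)$. Then $\hat v_n$ is the direction of $P_ng$, where $P_n$ is a product of iid symmetric matrices, and so
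\begin{align}\label{eq:ratio}
\rho_n=\frac{\langle P_ng,v_0\rangle}{\|P_ng\|}.
\end{align}
The estimate says that for an explicit number $\mu$, any starting vector $u\ne0$, and $n=o(d^2)$,
\begin{align*}
(1+o_p(1))\,\|P_nu\|^2=\frac{\langle P_nu,v_0\rangle^2}{\rho_*^2}+\mu^n\left(\|u\|^2-\frac{\langle u,v_0\rangle^2}{\rho_*^2}\right).
\end{align*}
With $u=g$, it gives the denominator of (\ref{eq:ratio}) in terms of the numerator. Conditionally on the data, the numerator is Gaussian with variance $\|P_n^\top v_0\|^2$. Transposing $P_n$ only reverses the order of the samples, so the estimate with $u=v_0$ gives this variance.

\medskip

The complete proof is in Section \ref{sec:mainproof}. It uses Gaussian moments and the inequalities of Chebyshev and Cauchy--Schwarz. Section \ref{sec:spherical}, on which the main theorem does not depend, treats the spherical variant of the algorithm.

\section{Related Works}\label{sec:related}

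\paragraph{PCA.} Our data follow the spiked model of \citet{johnstone2001}. For the leading eigenvector of the sample covariance matrix, the transition to positive overlap occurs at $n/d=\theta^{-4}$ \citep{bbp2005,paul2007}. The online threshold is thus larger by a factor of order $\log d$.

\paragraph{Online PCA.} The analysis of Oja's algorithm as a random matrix product acting on a Gaussian vector is taken from \citet[Section 3]{jain2016}. They already use the conditional Gaussian law of $\langle P_ng,v_0\rangle$, and they bound $\|P_n^\top v_0\|$ from below by Chebyshev's inequality. Their error bound requires an accumulated variance to be small. In our scaling that quantity has order $n/d$, which diverges. \citet{kumar2024} study the unnormalized iterate when the effective rank is large, and bound its moments through coupled linear recursions. These works prove error and tail bounds rather than limit laws.

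For a start with nonvanishing overlap and $n$ of order $d$, \citet{wang2016} give the limiting overlap in closed form. The value $\rho_*$ and the condition $\delta<2\theta^2$ appear there. \citet{wang2018} solve the limiting ODE by passing to the inverse squared overlap. The ratio of our two quadratic forms below is $\rho^{-2}-\rho_*^{-2}$, so they reflect the same change of variables. The sharp threshold from a random start and the critical law are due to \citet{dey2026}, who also reports simulations. What we add is the norm estimate above, which holds uniformly in the starting vector, and its use in both directions of time.

\paragraph{High dimensional SGD.} \citet{benarous2021} relate the order of the sample complexity of online SGD on the sphere to an information exponent. For PCA their algorithm is the variant in Section \ref{sec:spherical}.

\paragraph{Notations.} The parameters $\theta,\delta$ are fixed, $n=n(d)$, and limits are taken as $d\to\infty$. We assume throughout that $d$ is large. The letter $C$ and the constants in $O(\cdot)$ depend only on $\theta,\delta$, and $C$ may change between occurrences. We write $\pto$ and $\wto$ for convergence in probability and in law, $o_p(1)$ for a term that tends to $0$ in probability, and $[x]$ for the integer part of $x$.

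\section{Main Results}\label{sec:main}

Following Dey's notation, set
\begin{align*}
\alpha=\delta(\theta^2-\delta/2),\qquad \beta=\delta\theta^2(1+\delta/2).
\end{align*}
When $\alpha>0$, we have $\gamma_*=1/(2\alpha)$ and $\rho_*^2=\alpha/\beta\in(0,1)$.

\subsection{Main Recursion}

Let
\begin{align*}
h=\delta/d,\qquad T_k=I+hX_kX_k^\top,\qquad P_k=T_k\cdots T_1,\qquad P_0=I.
\end{align*}
We realize $\hat v_0$ as $g/\|g\|$, with $g\sim\N(0,I)$ independent of the data. Then (\ref{eq:oja}) gives $\hat v_k=P_kg/\|P_kg\|$. The two growth rates of the problem are $\lambda^2$ and $\mu$, where
\begin{align}\label{eq:rates}
\lambda=1+\frac{\delta(1+\theta^2)}{d},\qquad \mu=1+\frac{2\delta+\delta^2}{d},\qquad\text{so that}\qquad \lambda^2-\mu=\frac{2\alpha}{d}+O(d^{-2}).
\end{align}
They belong to the quadratic forms
\begin{align*}
s(u)=\langle u,v_0\rangle^2,\qquad q(u)=\|u\|^2-s(u)/\rho_*^2,
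\end{align*}
the second of which is defined only when $\alpha>0$. By a \emph{mode} $(f,\nu)$ we mean the pair $(s,\lambda^2)$ or, when $\alpha>0$, the pair $(q,\mu)$. The first lemma says that one step multiplies $f$ by $\nu$, up to a small and nearly centered error.

\begin{lemma}\label{lem:step}
Let $(f,\nu)$ be a mode, $w$ a unit vector, and $T=I+hXX^\top$ with $X\sim\N(0,\Sigma)$. Put $r=\|Tw\|^2-1$ and $\xi=f(Tw)-\nu f(w)$. Then
\begin{align*}
r\ge0,\qquad \E r\ge\mu-1-C/d^2,\qquad |\E\xi|+\E\xi^2+\E r^2\le C/d^2.
\end{align*}
\end{lemma}

The squared norm therefore grows on average at rate at least $\mu-C/d^2$. This suggests measuring errors against the current squared norm, so that those in the slower mode are not amplified.

\begin{lemma}\label{lem:main}
Let $(f,\nu)$ be a mode, $u\in\R^d\setminus\{0\}$ and $c\in\R$. Then $Y_k=(f(P_ku)-c\nu^k)/\|P_ku\|^2$ satisfies
\begin{align}\label{eq:recursion}
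\E Y_k^2\le\left(1+2(\nu-\mu)+C/d^2\right)\E Y_{k-1}^2+C/d^2.
\end{align}
In particular, if $\alpha>0$, the choice $(f,\nu)=(q,\mu)$ and $c=q(u)$ gives
\begin{align}\label{eq:norm}
(1-Y_n)\,\|P_nu\|^2=\frac{s(P_nu)}{\rho_*^2}+\mu^nq(u),\qquad \E Y_n^2\le e^{Cn/d^2}-1.
\end{align}
\end{lemma}

Since $C$ does not depend on $u$, (\ref{eq:norm}) also holds for $u=g$, by conditioning. Its first use, however, is with $u=v_0$. For $\alpha>0$, define $\tau_n>0$ by
\begin{align}\label{eq:tau}
d\tau_n^2=e^{2\alpha n/d}-1+\rho_*^2,\qquad\text{so that}\qquad \rho_*^2e^{2\alpha n/d}\le d\tau_n^2\le e^{2\alpha n/d}.
\end{align}

\begin{lemma}\label{lem:warm}
If $\alpha>0$ and $n=o(d^2)$, then $\|P_nv_0\|^2=(1+o_p(1))\,d\mu^n\tau_n^2/\rho_*^2$.
\end{lemma}

\subsection{Main Theorems}

When the step size is large, $s$ is the slower mode and the overlap never grows. For $\delta>2\theta^2$, the convergence below is Theorem 3.3 of \citet{dey2026}.

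\begin{theorem}[Large step size]\label{thm:large}
If $\delta>2\theta^2$, then $\rho_n\pto0$ for every sequence $n=n(d)$. If $\delta=2\theta^2$, then $\rho_n\pto0$ whenever $n=o(d^2)$.
\end{theorem}

For all other step sizes, one formula describes the signed overlap.

\begin{theorem}[Overlap formula]\label{thm:formula}
Let $\delta<2\theta^2$ and $n=o(d^2)$. The variable $G_n=\langle g,P_n^\top v_0\rangle/\|P_n^\top v_0\|$ has exactly the law $\N(0,1)$, and
\begin{align}\label{eq:formula}
\rho_n=(1+o_p(1))\,\frac{\rho_*G_n\tau_n}{\sqrt{\rho_*^4+G_n^2\tau_n^2}}.
\end{align}
\end{theorem}

The three phases correspond to $\tau_n$ tending to zero, to infinity, or to a positive constant. This recovers Theorems 3.4--3.6 of \citet{dey2026}.

\begin{theorem}[Dey's phase transition]\label{thm:phases}
Let $\delta<2\theta^2$.
\begin{enumerate}
\item (Subcritical phase) If $n/(d\log d)\to\gamma\in[0,\gamma_*)$, then $\rho_n\pto0$.
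\item (Supercritical phase) If $n/(d\log d)\to\gamma\in(\gamma_*,\infty)$, then $|\rho_n|\pto\rho_*$.
\item (Critical phase) If $n=[\gamma_*d\log d+\eta d]$ with $\eta\in\R$, then, for $G\sim\N(0,1)$,
\begin{align*}
\rho_n\wto\frac{\rho_*G\exp(\eta/(2\gamma_*))}{\sqrt{\rho_*^4+G^2\exp(\eta/\gamma_*)}},
\end{align*}
and $|\rho_n|$ converges in law to the absolute value of this limit.
\end{enumerate}
\end{theorem}

The argument also explains the fourth power of $\rho_*$. One factor $\rho_*^2$ comes from the run started at $g$. The other comes from the run started at $v_0$ on the reversed data, which settles at the same overlap. In Dey's proof, the second factor arises when the variance in the central limit theorem simplifies to $\rho_*^{-2}$.

\section{Variant of Oja: The Spherical Gradient}\label{sec:spherical}

Projecting each increment onto the tangent space of the sphere gives the algorithm
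\begin{align*}
\tilde v_k^\sph=\hat v_{k-1}^\sph+hB_k\big(X_k-B_k\hat v_{k-1}^\sph\big),\qquad \hat v_k^\sph=\tilde v_k^\sph/\|\tilde v_k^\sph\|,
\end{align*}
where $B_k=\langle X_k,\hat v_{k-1}^\sph\rangle$ and $\hat v_0^\sph=\hat v_0$. \citet[Theorem 5.1]{dey2026} shows that it has the same phase transition. This update is not linear, but it is close enough to (\ref{eq:oja}) that the two can be compared on the same data.

\begin{theorem}\label{thm:spherical}
Let $\delta<2\theta^2$ and $n=o(d^{3/2})$. Then (\ref{eq:formula}) holds for $\langle\hat v_n^\sph,v_0\rangle$, with the same $G_n$. Hence Theorem \ref{thm:phases} holds for the spherical algorithm as well.
\end{theorem}

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the Main Results}\label{sec:mainproof}

We begin with the only computation involving the data distribution.

\begin{proof}[Proof of Lemma \ref{lem:step}]
Let $a=\langle w,v_0\rangle$, $A=\langle X,v_0\rangle$ and $B=\langle X,w\rangle$. Then
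\begin{align*}
\langle Tw,v_0\rangle=a+hAB,\qquad r=hB^2(2+h\|X\|^2)\ge0.
\end{align*}
The eighth moments of $A$, $B$ and $\|X\|/\sqrt d$ are at most $C$. Hence $r$ and $s(Tw)-s(w)$ are $O(1/d)$ in $L^2$. So is $\xi$, because $\nu=1+O(1/d)$.

It remains to compute means. From $\E[AB]=(1+\theta^2)a$ we get
\begin{align*}
\E s(Tw)=(\lambda a)^2+h^2\Var(AB)=\lambda^2s(w)+O(d^{-2}).
\end{align*}
Also $\E B^2=1+\theta^2a^2$, and the Gaussian fourth moment formula gives
\begin{align*}
\E[B^2\|X\|^2]=(w^\top\Sigma w)\tr\Sigma+2w^\top\Sigma^2w=d(1+\theta^2a^2)+O(1).
\end{align*}
Therefore
\begin{align*}
\E r=\frac{2\delta+\delta^2}{d}(1+\theta^2a^2)+O(d^{-2})=\mu-1+\frac{2\beta a^2}{d}+O(d^{-2}),
\end{align*}
which implies the lower bound on $\E r$. Finally, if $\alpha>0$, these two means and (\ref{eq:rates}) yield
\[
\E q(Tw)=\mu+\frac{2\beta a^2}{d}-\frac{\beta}{\alpha}\Big(\mu+\frac{2\alpha}{d}\Big)a^2+O(d^{-2})=\mu q(w)+O(d^{-2}).\qedhere
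\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Each $Y_k$ is bounded, since $\|P_ku\|\ge\|u\|$. Let $\E'$ denote expectation given $X_1,\dots,X_{k-1}$, and apply Lemma \ref{lem:step} to $T_k$ and $w=P_{k-1}u/\|P_{k-1}u\|$. As $f$ is homogeneous of degree two,
\begin{align*}
Y_k=\frac{\nu Y_{k-1}+\xi}{1+r}.
\end{align*}
Put $W=(1+r)^{-2}$. Since $r\ge0$, we have $0\le1-W\le2r$ and $W\le1-2r+3r^2$. Lemma \ref{lem:step} and Cauchy--Schwarz then give
\begin{align*}
\nu^2\,\E'W&\le\nu^2\big(1-2(\mu-1)+C/d^2\big)\le1+2(\nu-\mu)+C/d^2,\\
|\E'[W\xi]|&\le|\E'\xi|+2\E'[r|\xi|]\le C/d^2,\\
\E'[W\xi^2]&\le C/d^2.
\end{align*}
Insert these in $Y_k^2=W(\nu^2Y_{k-1}^2+2\nu Y_{k-1}\xi+\xi^2)$ and use $2|Y_{k-1}|\le1+Y_{k-1}^2$. This proves (\ref{eq:recursion}).

For $(f,\nu)=(q,\mu)$ and $c=q(u)$, we have $Y_0=0$, and (\ref{eq:recursion}) reads $1+\E Y_k^2\le(1+C/d^2)(1+\E Y_{k-1}^2)$. This gives the bound in (\ref{eq:norm}). The identity there is the definition of $Y_n$, rearranged.
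\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:warm}]
For a square integrable random vector $Z$, let $m(Z)=\max\{\E s(Z),\E q(Z)\}\ge0$. Then $\E\|Z\|^2\le(1+\rho_*^{-2})m(Z)$. If $Z$ is independent of $T_k$, Lemma \ref{lem:step} gives $\E f(T_kZ)\le\nu\E f(Z)+C\E\|Z\|^2/d^2$ for both modes. Since $\mu\le\lambda^2$, it follows that
\begin{align}\label{eq:growth}
m(T_kZ)\le(\lambda^2+C/d^2)\,m(Z).
\end{align}
As $m(v_0)=1$, the variable $\lambda^{-n}\langle P_nv_0,v_0\rangle$ has second moment at most $e^{Cn/d^2}\to1$. Its mean is $1$, because $\E P_n=(I+h\Sigma)^n$. By Chebyshev's inequality it tends to $1$ in probability.

By (\ref{eq:rates}), $\lambda^{2n}=\mu^n\exp(2\alpha n/d+O(n/d^2))$. So (\ref{eq:norm}) with $u=v_0$ becomes
\begin{align*}
(1+o_p(1))\,\|P_nv_0\|^2=\frac{\mu^n}{\rho_*^2}\Big((1+o_p(1))\,e^{2\alpha n/d}-1+\rho_*^2\Big).
\end{align*}
By (\ref{eq:tau}), the expression in the large parentheses is $(1+o_p(1))\,d\tau_n^2$.
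\end{proof}

The theorems follow quickly from the three lemmas.

\begin{proof}[Proof of Theorem \ref{thm:large}]
Condition on $g$, and use (\ref{eq:recursion}) with $u=g$, $(f,\nu)=(s,\lambda^2)$ and $c=0$. Then $Y_k=\rho_k^2\le1$. Averaging over $g$ and using (\ref{eq:rates}), we get $\E\rho_k^4\le(1+4\alpha/d)\E\rho_{k-1}^4+C/d^2$. Since $\E\rho_0^4\le\E\rho_0^2=1/d$,
\begin{align*}
\E\rho_n^4\le\frac1d+\frac{C}{d^2}\sum_{j=0}^{n-1}(1+4\alpha/d)^j.
\end{align*}
The sum is at most $d/(4|\alpha|)$ if $\alpha<0$, and equals $n$ if $\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Given the data, $G_n$ is the inner product of $g$ with a fixed unit vector, so $G_n\sim\N(0,1)$. The matrices $T_k$ are symmetric and iid, so $P_n^\top=T_1\cdots T_n$ has the same law as $P_n$. Lemma \ref{lem:warm} therefore applies to $P_n^\top v_0$, and
\begin{align}\label{eq:numerator}
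\langle P_ng,v_0\rangle=G_n\|P_n^\top v_0\|=(1+o_p(1))\sqrt{d\mu^n}\;\frac{G_n\tau_n}{\rho_*}.
\end{align}
Substitute this and $q(g)=(1+o_p(1))\,d$ in (\ref{eq:norm}) with $u=g$. Both leading terms are nonnegative, so
\begin{align}\label{eq:denominator}
\|P_ng\|^2=(1+o_p(1))\,d\mu^n\Big(\frac{G_n^2\tau_n^2}{\rho_*^4}+1\Big).
\end{align}
Dividing (\ref{eq:numerator}) by the square root of (\ref{eq:denominator}) gives (\ref{eq:formula}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phases}]
If $n/(d\log d)\to\gamma$, then (\ref{eq:tau}) gives $\tau_n^2=d^{\gamma/\gamma_*-1+o(1)}$. Thus $\tau_n\to0$ for $\gamma<\gamma_*$ and $\tau_n\to\infty$ for $\gamma>\gamma_*$. If $n=[\gamma_*d\log d+\eta d]$, then $\tau_n^2\to\exp(\eta/\gamma_*)$. The law of $G_n$ is $\N(0,1)$ for every $d$, and has no atom at zero, so (\ref{eq:formula}) gives all three limits.
\end{proof}

\subsection{Proof for the Spherical Variant}

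\begin{proof}[Proof of Theorem \ref{thm:spherical}]
In the notation of Lemma \ref{lem:step}, with $B=\langle X,w\rangle$,
\begin{align*}
(1+hB^2)\big(w+hB(X-Bw)\big)=Tw+\varepsilon,\qquad \varepsilon=\varepsilon(w,X)=h^2B^3(X-Bw).
\end{align*}
This vector has norm at least $1$, because $X-Bw$ is orthogonal to $w$. Hence $\hat v_k^\sph=z_k/\|z_k\|$, where
\begin{align*}
z_0=g,\qquad z_k=T_kz_{k-1}+\|z_{k-1}\|\,\varepsilon(\hat v_{k-1}^\sph,X_k).
\end{align*}
Fix $y\in\R^d$ and $b\ge0$. By H\"older's inequality, the following bounds hold in $L^4$: $\|\varepsilon\|=O(d^{-3/2})$, $\langle\varepsilon,v_0\rangle=O(d^{-2})$, $\langle Ty,v_0\rangle=O(\|y\|)$, and
\begin{align*}
\langle Ty,\varepsilon\rangle=h^2B^3\big(\langle y,X-Bw\rangle+h\langle X,y\rangle(\|X\|^2-B^2)\big)=O(\|y\|/d^2).
\end{align*}
Expanding the square, we obtain for each $f\in\{s,\|\cdot\|^2,q\}$
\begin{align}\label{eq:perturb}
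\big\|f(Ty+b\varepsilon)-f(Ty)\big\|_{L^2}\le C\Big(\frac{b\|y\|}{d^2}+\frac{b^2}{d^3}\Big)\le C\Big(\frac{\|y\|^2}{d^{3/2}}+\frac{b^2}{d^{5/2}}\Big).
\end{align}

The first inequality, with $y=w$ and $b=1$, shows that Lemma \ref{lem:step} holds with $Tw+\varepsilon$ in place of $Tw$. We derived (\ref{eq:norm}) and (\ref{eq:growth}) using only that lemma and the fact that the update commutes with positive scaling. So (\ref{eq:norm}) holds with $u=g$ and $z_n$ in place of $P_ng$. Likewise, (\ref{eq:growth}) and $m(g)\le d$ give $\E\|z_k\|^2\le Cd\lambda^{2k}$ for $k\le d^2$.

Now let $D_k=z_k-P_kg$. Given the past, $D_k=T_ky+b\varepsilon$ with $y=D_{k-1}$ and $b=\|z_{k-1}\|$. By (\ref{eq:growth}) and (\ref{eq:perturb}),
\begin{align*}
m(D_k)\le(\lambda^2+Cd^{-3/2})\,m(D_{k-1})+Cd^{-3/2}\lambda^{2k}\qquad(1\le k\le n).
\end{align*}
Since $D_0=0$, this yields
\begin{align*}
\lambda^{-2n}\,\E\langle D_n,v_0\rangle^2\le\exp(Cn/d^{3/2})-1\to0.
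\end{align*}
By (\ref{eq:rates}) and (\ref{eq:tau}), $\lambda^{2n}\le Cd\mu^n\tau_n^2$, and $1/G_n$ is bounded in probability. Therefore (\ref{eq:numerator}) holds with $z_n$ in place of $P_ng$. Equations (\ref{eq:denominator}) and (\ref{eq:formula}), and then the three limits, follow as before.
\end{proof}

\end{document}
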